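# A direct proof of the D'Aquino–Macintyre theorem on prime-power residue rings of models of arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aquino and Macintyre proved that the rings $M/p^kM$, where $M$ is a model of Peano Arithmetic, have the same theory as the finite rings $\mathbb Z/q^h\mathbb Z$. They showed that this theory is decidable, axiomatized it, and classified its completions. Their proof lifts the ring to a Henselian valuation domain and applies the Ax–Kochen–Ershov theorems. We derive these results from the prime case $k=1$ by one back-and-forth argument in the residue rings themselves. The argument uses no theorem about valued fields and treats standard and nonstandard primes together.

## 1. Introduction

### The theorem

Rings are commutative with $1$. A model $M$ of PA is identified with its associated ordered ring. Throughout, $p$ is a prime of $M$ and $k\ge 1$, while $q$ is a standard prime and $h\geq 1$ is a standard integer. Ultraproducts may be principal. A local ring is *Henselian* if every simple root of the reduction of a monic polynomial lifts to a root.

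A *$\mathbb Z$-group* is an ordered group elementarily equivalent to $(\mathbb Z,+,<)$. An interval $[0,k]$ in such a group is an ordered monoid under $\min(\gamma+\delta,k)$, called a *Presburger TOAG* in [DM]. For a ring $R$, let $V(R)$ be its monoid of principal ideals, ordered by reverse inclusion.

Let $T$ be the following first-order theory of rings $R$.

- **(T1)** $R$ is a Henselian local ring.
- **(T2)** $V(R)$ is a model of the theory of Presburger TOAGs, that is, it is elementarily equivalent to some $[0,k]$.
- **(T3)** The residue field is a model of the theory of all the fields $\mathbb F_q$, that is, it is elementarily equivalent to an ultraproduct of them.
- **(T4)** If the residue characteristic is $q>0$, then $q$ generates the maximal ideal.

**Main Theorem** (D'Aquino–Macintyre [DM, Theorems 4.4, 5.1, 5.2]).

1. *Every $M/p^kM$ is elementarily equivalent to an ultraproduct of rings $\mathbb Z/q^h\mathbb Z$, so it is finite or pseudofinite. The theory of all the $M/p^kM$ equals the theory of all the $\mathbb Z/q^h\mathbb Z$.*
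2. *This theory is decidable.*
3. *The theory of the field $M/pM$ and the Presburger type of $k-1$ form a complete set of invariants for the theory of $M/p^kM$. Every pair consisting of a complete field theory as in (T3) and a Presburger type of a nonnegative element occurs.*
4. *The theory in (1) is axiomatized by $T$.*

### Previous work

The starting point, both in [DM] and here, is the prime case.

**Fact** (Macintyre [Mac], with Ax [Ax]). *For every model $M$ of PA and every prime $p$ of $M$, the field $M/pM$ is elementarily equivalent to an ultraproduct of the fields $\mathbb F_q$.*

The only earlier proof of the Main Theorem that I know is the one in [DM]. It uses the MacDowell–Specker theorem to write $M/p^kM$ as a quotient of a Henselian valuation domain. It then applies:

- the Ax–Kochen–Ershov theorem in residue characteristic $0$ [AK, Er];
- the corresponding theorem for $p$-adically closed fields [AK, Er];
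- Ax's decidability theorem for the class of all $p$-adic fields [Ax];
- the structure theory of TOAGs [DDM].

### What is new

The proof below uses none of these five results. Apart from the Fact, it needs only elementary algebra and general model theory: compactness, saturation, joint consistency and back-and-forth. It also avoids the valuation theory behind the usual proofs of the Ax–Kochen–Ershov theorems. There are no extensions of valuations, no defect theorem, no maximal immediate extensions and no coarsenings.

The idea is to regard a partial isomorphism between rings $R$ and $R^*$ as a subring of $R\times R^*$, and to maintain one property: *every element is a monomial times a unit*. This property makes the subring the graph of an isomorphism, even in the presence of zero divisors. Diagonalizing a matrix shows that it survives adjoining a simple root. An induction on degree then handles arbitrary elements.

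Sections 2 and 3 prove parts (1)–(3). Section 4 proves (4) directly for arbitrary models of $T$. It does not need them to be quotients of valuation domains, a property which can fail for rings with linearly ordered ideals [FS]. The further material in [DM, §§5.1–5.2] on quantifier elimination and model completeness is neither used nor reproved here.

**Sources of ideas.** Cross-sections and back-and-forth come from [AK, Er]. Induction through the derivative goes back to Cohen [Co]. The nested substitutions of Step 5 are a form of pseudo-convergence [Ka], close to the one used by Popescu [Po]. For domains, Step 2 gives the classical fact that henselization preserves the value group; see [FT] for another proof. Lemma 4 is the Perron–Zariski lemma in Elliott's generality [El]. Everything needed from these ideas is proved below.

## 2. The transfer theorem

We write $\bar x$ for the residue of an element of a local ring. We use the following observation.

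> **(U)** In a local ring, two elements that divide each other differ by a unit factor.

Indeed, let $a=ub$ and $b=wa$. If $u$ is not a unit, then $(1-uw)a=0$ gives $a=b=0$.

**Definition.** A *marked ring* consists of a Henselian local ring $R$ with residue field $F$, an ordered abelian group $\Gamma$ with least positive element $1$, an element $k\ge1$ of $\Gamma$, and a map $\gamma\mapsto t^\gamma$ from $\Gamma_{\ge0}$ to $R$. Writing $t=t^1$, we require:

- **(M1)** $t^0=1$ and $t^{\gamma+\delta}=t^\gamma t^\delta$, and $t^\gamma=0$ if and only if $\gamma\ge k$.
- **(M2)** Every element of $R$ is some $t^\gamma$ times a unit.
- **(M3)** Either $F$ has characteristic $0$, or $F=\mathbb F_q$ and $t=q$.

Marked rings form an elementary class of structures with three sorts $R,F,\Gamma$. The element $t$ is not a unit, since $t\cdot t^{k-1}=0\neq t^{k-1}$. By (M2), the maximal ideal is therefore $tR$.

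**Theorem 1.** *Let $R$ and $R^*$ be marked rings with $F\equiv F^*$ and $(\Gamma,k)\equiv(\Gamma^*,k^*)$. Then $R\equiv R^*$ as rings.*

### Bridges

Suppose first that $F\subseteq F^*$ and $\Gamma\subseteq\Gamma^*$, with the same $1$ and the same $k$. Put
$$P=\{(x,x^*)\in R\times R^*:\ \bar x=\overline{x^*}\}.$$
This is a local ring with residue field $F$. It is Henselian, because roots can be lifted in each coordinate. For $\gamma\in\Gamma_{\ge0}$ we write $t^\gamma$ also for the pair $(t^\gamma,t^\gamma)\in P$, and call it a *monomial*. Note that $0=t^k$ is a monomial.

A *bridge* is a subring $A\subseteq P$ in which every element is a monomial times a unit of $A$.

By (M1), if one coordinate of an element of a bridge vanishes, so does the other. Hence **a bridge is the graph of an isomorphism between a subring of $R$ and a subring of $R^*$.**

Bridges exist: by (M3), the fractions $m/n$ with $m,n\in\mathbb Z$ and $\bar n\ne0$ form one. By Zorn's lemma, every bridge lies in a maximal bridge.

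**Proposition 2.** *If $R$ is countable and $R^*$ is $\aleph_1$-saturated, then every maximal bridge $A$ projects onto $R$.*

**Proof.** For $S\subseteq P$, put
$$A\langle S\rangle=\{b/u:\ b,u\in A[S],\ \bar u\ne0\}\subseteq P.$$
This is a local ring, whose units are its elements of nonzero residue. Maximality of $A$ gives the following principle.

> **(∗)** If every element of $A[S]$ is a unit of $A\langle S\rangle$ times either a monomial or an element of $A$, then $A\langle S\rangle=A$.

Taking $S=\emptyset$ shows that $A$ is local and that its image $\bar A$ is a subfield of $F$. We regard $A$ as a subring of both $R$ and $R^*$ through the two projections.

**Step 1. $A$ contains all monomials.**

Let $S$ be the set of monomials. Write a nonzero element of $A[S]$ as $\sum u_it^{\gamma_i}$, with $u_i\in A^\times$ and with as few terms as possible. The exponents are distinct. Otherwise two terms could be merged, since $u_i+u_j$ is again a monomial times a unit of $A$. Factoring out the monomial of least exponent leaves an element of $A[S]$ with nonzero residue. So (∗) applies.

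Comparing exponents now gives
$$a\mid b\quad\text{or}\quad tb\mid a\quad\text{in }A,\qquad\text{for all }a,b\in A. \tag{1}$$
It follows that
$$A\cap aR=aA\qquad\text{for all }a\in A. \tag{2}$$
Indeed, if $b\in A\cap aR$ and $tb\mid a$, then $b\in tbR$, so $b=0$.

**Step 2. If $f\in A[X]$ is monic, $z\in P$, $f(z)=0$ and $f'(z)$ is a unit, then $z\in A$.**

Let $n=\deg f$. Let $C$ be the matrix of multiplication by $X$ on $A[X]/(f)$, acting on columns of coefficients in the basis $1,X,\dots,X^{n-1}$. Let $\ell$ be the row $(1,z,\dots,z^{n-1})$, and let $r$ be the column of coefficients of $f(X)/(X-z)$. Their entries lie in $A[z]$, and
$$\ell C=z\ell,\qquad Cr=zr,\qquad \ell r=f'(z).$$

Take any $b=g(z)$ with $g\in A[X]$. By (1), some entry of the matrix $g(C)$ divides all the others. Move it to the corner, clear its row and column, and repeat. This gives $g(C)=UDW$, with $U,W\in\mathrm{GL}_n(A)$ and $D=\mathrm{diag}(d_1,\dots,d_n)$.

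The equations $\ell g(C)=b\ell$ and $g(C)r=br$ become
$$(\ell U)D=b\,\ell W^{-1},\qquad D(Wr)=b\,U^{-1}r. \tag{3}$$
The product $(\ell U)(U^{-1}r)=f'(z)$ is a unit of the local ring $A\langle z\rangle$. So for some $i$, both $(\ell U)_i$ and $(U^{-1}r)_i$ are units. The $i$-th coordinates of (3) then give $b\mid d_i$ and $d_i\mid b$ in $A\langle z\rangle$. By (U), $b$ is a unit times $d_i\in A$, and (∗) applies.

Since $P$ is Henselian, it follows that $A$ is Henselian. We will need this for non-monic polynomials too:
$$\text{if }g\in A[X]\text{ and }\deg\bar g=1,\text{ then }g\text{ has a root in }A. \tag{4}$$
To prove (4), make an invertible affine substitution so that $\bar g=1-X$, and let $m=\deg g$. The polynomial $X^mg(1/X)/g(0)$ is monic with reduction $X^{m-1}(X-1)$. It therefore has a root $w\in A$ with $\bar w=1$, and $g(1/w)=0$.

**Step 3. $\bar A=F$.**

Let $\alpha\in F$. If $\alpha$ is algebraic over $\bar A$, its minimal polynomial is separable by (M3). Lift that polynomial to a monic $f\in A[X]$, and lift $\alpha$ to a root of $f$ in $P$. By Step 2 this root lies in $A$.

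Suppose $\alpha$ is transcendental over $\bar A$, and lift it to any $z\in P$. By (1), each polynomial over $A$ has the form $eg$, where $e\in A$ and $g\in A[X]$ has a coefficient equal to $1$. Then $g(z)$ has nonzero residue. So (∗) gives $z\in A$, a contradiction.

Together with Step 1 and (M2), this shows that
$$R=A+tR,\qquad R=\{e(1+ty):\ e\in A,\ y\in R\}. \tag{5}$$

**Step 4. Near any point, a polynomial over $A$ is a constant times a unit.**

To make this precise, put
$$\mathcal C=\{e(1+tH):\ e\in A,\ H\in A[X]\}.$$
This set is closed under products and under substituting any polynomial over $A$ for $X$.

Fix $x\in R$. A *chart at $x$* is a polynomial $L=a+cX\in A[X]$ such that $x\in L(R)$; we allow $c=0$. The chart *settles* $g\in A[X]$ if $g\circ L\in\mathcal C$.

**Claim.** *Any finitely many polynomials over $A$ are settled by a single chart at $x$.*

Let $L=a+cX$ and $L_1=a_1+c_1X$ be charts at $x$. By (1) we may assume $c\mid c_1$. Then $a_1-a\in cR$, so $a_1-a\in cA$ by (2). Hence $L_1$ is obtained from $L$ by a substitution over $A$, and it settles everything that $L$ settles.

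It is therefore enough to settle a single polynomial $g$. It also follows that if two polynomials can be settled, so can their product.

We use induction on $n=\deg g$. Constants lie in $\mathcal C$, so let $n\ge1$.

*Suppose $g$ has a root $\beta\in A$.* By (5), write $x-\beta=e(1+ty)$. The chart $\beta+e(1+tX)$ settles $X-\beta$. The quotient $g/(X-\beta)$ can be settled by induction, and so $g$ can be settled.

*Suppose $g$ has no root in $A$.* By induction, some chart $a+cX$ settles the derivative $g'$. Put $N=n!$. By (M3), $N$ is a unit times $t^m$ for a standard integer $m\geq 0$, so (5) gives $R=A+NR$. Adding a suitable element of $cA$ to $a$, we may therefore assume that $a+NcX$ is a chart at $x$. This only translates the variable, so $a+cX$ still settles $g'$.

Write $g(a+cX)=\sum_{i=0}^nb_iX^i$. Its derivative $c\,g'(a+cX)$ lies in $\mathcal C$. Thus there are $e,u_1,\dots,u_n\in A$ with
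$$ib_i=eu_i\quad(1\le i\le n),\qquad u_1\in1+tA,\qquad u_2,\dots,u_n\in tA.$$
Each $N^{i-1}/i$ is an integer, so
$$g(a+NcX)=b_0+Ne\,G(X),\qquad G=\sum_{i=1}^n\frac{N^{i-1}}{i}\,u_iX^i,\qquad \bar G=X.$$

If $b_0=Neb$ for some $b\in A$, then $b+G$ has a root in $A$ by (4). So does $g$, contrary to assumption. Hence $tb_0\mid Ne$ by (1), and $g(a+NcX)\in\mathcal C$. This proves the Claim.

**Step 5. Every $x_0\in R$ lies in the projection of $A$.**

The ring $A$ embeds in $R$, so we can list $A[X]$ as $g_0,g_1,\dots$. Given $x_n\in R$, choose a chart $L_n$ at $x_n$ that settles the finitely many polynomials
$$g_i\circ L_m\circ\dots\circ L_{n-1}\qquad(i,m\le n),$$
where for $m=n$ this means $g_i$. Since $R=A+tR$, a further substitution $X\mapsto b+tX$ lets us assume that the coefficient of $X$ in $L_n$ lies in $tA$. Now choose $x_{n+1}\in R$ with $x_n=L_n(x_{n+1})$, and continue.

Any finitely many of the equations $x_n^*=L_n(x^*_{n+1})$ can be solved in $R^*$: choose the last unknown arbitrarily and work backwards. By $\aleph_1$-saturation they have a simultaneous solution. Both $x_n$ and $x_n^*$ have the same residue as $L_n(0)$. Hence $z_n=(x_n,x_n^*)$ lies in $P$, and $z_n=L_n(z_{n+1})$.

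Every element of $A[z_0,z_1,\dots]$ therefore has the form $g_i(z_m)$. For $n\ge i,m$ we have
$$g_i(z_m)=(g_i\circ L_m\circ\dots\circ L_n)(z_{n+1})=e\bigl(1+tH(z_{n+1})\bigr)$$
with $e\in A$ and $H\in A[X]$. The last factor has residue $1$. By (∗), $z_0\in A$. ∎

**Proof of Theorem 1.** Write the complete theories of the two marked rings in languages that share only the field $F$ and the ordered group $(\Gamma,k)$. By Robinson's joint consistency theorem, they have a common $\aleph_1$-saturated model. So we may assume that $F=F^*$, that $(\Gamma,k)=(\Gamma^*,k^*)$, and that both marked rings are $\aleph_1$-saturated.

Let $A$ be a countable bridge and let $x\in R$. Take a countable elementary substructure $R_0$ of the marked ring $R$ that contains $x$, the first projection of $A$, and the exponent of a monomial factor for each element of $A$. Then $A$ is a bridge for the pair $R_0,R^*$. By Proposition 2, it extends to a bridge projecting onto $R_0$. This is a countable bridge for $R,R^*$ whose first projection contains $x$.

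The same argument applies with the two rings exchanged. So the countable bridges form a nonempty back-and-forth system, and $R\equiv R^*$. ∎

## 3. Proof of parts (1)–(3)

### The ring $M/p^kM$ is marked

Take $F=M/pM$, the $\mathbb Z$-group $\Gamma=(M,+,<)$, and $t^\gamma=p^\gamma$. In PA, every nonzero element is $p^\gamma u$ with $p\nmid u$, and such a $u$ is invertible modulo $p^k$ by Bézout's identity. So $M/p^kM$ is local and satisfies (M1) and (M2). If $p$ is standard then $F=\mathbb F_p$, and otherwise $F$ has characteristic $0$. This gives (M3).

For Hensel's lemma, let $f\in M[X]$ and $a,w\in M$ satisfy $p\mid f(a)$ and $wf'(a)\equiv1\pmod p$. Suppose $b\equiv a\pmod p$ and $p^j\mid f(b)$, where $j\ge1$. Then $b-wf(b)\equiv a\pmod p$, and
$$f\bigl(b-wf(b)\bigr)\equiv f(b)\bigl(1-wf'(b)\bigr)\equiv0\pmod{p^{j+1}}.$$
Induction on $j$ in $M$ gives a root modulo $p^k$ that is congruent to $a$ modulo $p$.

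### Realizing the invariants

**Lemma 3.** *Let $F$ be a field as in (T3), let $\Gamma$ be a $\mathbb Z$-group, and let $k\geq 1$ in $\Gamma$. There is an ultraproduct of rings $\mathbb Z/q^h\mathbb Z$ of the form $M_1/p_1^{k_1}M_1$, where $M_1\models\mathrm{PA}$, $M_1/p_1M_1\equiv F$ and $(M_1,+,<,k_1)\equiv(\Gamma,k)$.*

**Proof.** Choose an ultrafilter $\mathcal U$ on the primes with $F\equiv\prod_{\mathcal U}\mathbb F_q$. Since $\Gamma\equiv\mathbb Z$, every formula true of $k$ is true of some positive integer. So $(\Gamma,k)\equiv\prod_{\mathcal V}(\mathbb Z,h)$ for some ultrafilter $\mathcal V$ on the positive integers.

Let $\mathcal W$ be an ultrafilter on the pairs $(q,h)$ that projects to $\mathcal U$ and $\mathcal V$. Let $M_1$ be the $\mathcal W$-ultrapower of $\mathbb Z$, and let $p_1,k_1$ be the classes of the two coordinate functions. Łoś's theorem gives all the assertions. ∎

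**Proof of (1).** By the Fact, Lemma 3 applies to the field and group of the marked ring $M/p^kM$. By Theorem 1, the resulting ultraproduct is elementarily equivalent to $M/p^kM$. So a sentence true in all $\mathbb Z/q^h\mathbb Z$ is true in all $M/p^kM$. The converse follows by taking $M=\mathbb Z$. ∎

**Proof of (2).** By the completeness theorem, a sentence $\varphi$ holds in all $M/p^kM$ if and only if PA proves that $\varphi$ holds modulo every prime power. So the theory is recursively enumerable. By (1), a sentence outside the theory fails in some finite ring $\mathbb Z/q^h\mathbb Z$. So the complement is recursively enumerable too. ∎

**Proof of (3).** The types of $k$ and $k-1$ determine each other. Hence Theorem 1 shows that the two invariants determine the theory of the ring, and Lemma 3 shows that every pair occurs.

Conversely, the ring interprets its residue field. By Presburger's quantifier elimination, the type of $k-1$ is determined by the conditions $k-1\in r+n\Gamma_{\ge0}$, for standard $r,n\ge0$. Each of these is expressed by a ring sentence: there are a generator $t$ of the maximal ideal and an element $y$ such that $t^ry^n\ne0=t^{r+1}y^n$. ∎

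## 4. Proof of part (4)

An abstract model of $T$ has no exponentiation, so we must supply the monomials. Call a basis of a finitely generated ordered abelian group *positive* if all its elements are positive.

**Lemma 4.** *In a finitely generated ordered abelian group, every finite set of nonnegative elements lies in the monoid generated by some positive basis.*

**Proof.** Start with any positive basis $(e_i)$. If $e_i>e_j$, replacing $e_i$ by $e_i-e_j$ gives a positive basis that generates a larger monoid. So it suffices to capture one element $\gamma=\sum c_ie_i\ge0$ by such moves.

If some coefficient is negative, then some coefficient is positive. Apply the move to two basis elements carrying a largest and a smallest coefficient, subtracting the smaller element from the larger. One of these two coefficients is replaced by their sum, which lies strictly between them. The other coefficients are unchanged.

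Thus either $\max c_i-\min c_i$ decreases, or it stays the same and fewer coefficients are extreme. The process stops, and then no coefficient is negative. ∎

**Lemma 5.** *Every model $R$ of $T$ is elementarily equivalent to a marked ring whose group is a $\mathbb Z$-group.*

**Proof.** By (T2) and joint consistency, we may assume that $V(R)$ is an interval $[0,k]$ in a $\mathbb Z$-group $\Gamma$. Let $v(x)\in[0,k]$ correspond to the ideal $xR$. Choose $t$ with $v(t)=1$. In residue characteristic $q$, (T3) gives $F=\mathbb F_q$, and (T4) lets us take $t=q$.

A *section* on a submonoid of $\Gamma_{\ge0}$ is a monoid homomorphism $s$ into $(R,\cdot)$ with $v(s(\gamma))=\min(\gamma,k)$.

Let $\Delta$ be a subgroup with $\Gamma/\Delta$ torsion-free, and let $s$ be a section on $\Delta_{\ge0}$. We claim that $s$ extends to a section on $\Gamma_{\ge0}$ with values in an elementary extension of $(R,\Gamma,v)$. Use compactness, with one new constant for each $\gamma\in\Gamma_{\ge 0}$. It suffices, given a finite $Y\subseteq\Gamma_{\ge0}$, to find a section whose domain contains $Y$ and which agrees with $s$ on $Y\cap\Delta$.

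Let $G$ be the group generated by $Y$. Then $G\cap\Delta$ is a direct summand of $G$, because the quotient is finitely generated and torsion-free. By Lemma 4, choose a positive basis $(e_i)$ of $G\cap\Delta$ whose monoid contains $Y\cap\Delta$. Then choose a positive basis of $G$ whose monoid $E$ contains $Y$ and the $e_i$.

The monoid $E$ is free and $v$ is onto, so there is a section $\sigma$ on $E$. By (U), $s(e_i)=u_i\sigma(e_i)$ for some units $u_i$. Extend $e_i\mapsto u_i$ to a homomorphism $\chi:G\to R^\times$. Then $\gamma\mapsto\chi(\gamma)\sigma(\gamma)$ is the required section. This proves the claim.

Start with $\Delta=\mathbb Z$ and $s(n)=t^n$. The quotient $\Gamma/\mathbb Z$ is torsion-free, and so is $\Gamma_1/\Gamma$ whenever $\Gamma\preceq\Gamma_1$. We can therefore apply the claim $\omega$ times. The union of the resulting elementary chain has a section on all nonnegative elements of its group. With $t^\gamma=s(\gamma)$, conditions (M1) and (M3) hold by construction, and (M2) holds by (U). ∎

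**Proof of (4).** Every $M/p^kM$ satisfies $T$, by Section 3 and the Fact; its principal ideals are the distinct ideals $(p^\gamma)$ with $0\le\gamma\le k$. Conversely, by Lemma 5, Lemma 3 and Theorem 1, every model of $T$ is elementarily equivalent to some $M_1/p_1^{k_1}M_1$. ∎

## 5. Two consequences

**Corollary 6** ([DM, Theorem 4.2 and Corollary 4.3]). *Let $S$ range over the Henselian valuation domains whose value group is a $\mathbb Z$-group and which satisfy (T3) and (T4). Let $\alpha$ range over the nonzero nonunits of $S$. Then the complete theories of the rings $S/\alpha S$ are exactly those of the rings $M/p^kM$.*

**Proof.** Each $S/\alpha S$ satisfies $T$, so the proof of (4) applies. Conversely, by (1), each $M/p^kM$ is elementarily equivalent to an ultraproduct of rings $\mathbb Z/q^h\mathbb Z$. That ultraproduct is $S/\alpha S$, where $S$ is the corresponding ultraproduct of the rings $\mathbb Z_q$ and $\alpha$ is the class of $(q^h)$. ∎

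**Corollary 7** ([DM, Theorem 6.1]). *No model of $I\Delta_0$ is interpretable in any $M/p^kM$, even with parameters.*

**Proof.** In a finite ring, every nonempty linear order interpreted with parameters has a greatest element. This is a first-order scheme, so by (1) it holds in $M/p^kM$. A model of $I\Delta_0$ has no greatest element. ∎

The last argument is a variant of Scanlon's pigeonhole remark reported in [DM, §1].
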